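\documentclass[10pt,leqno]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmks}[thm]{Remarks}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\rstab}{r_{stab}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{An Exact Formula for the Stability Radius in Banach Spaces:\\
a Pointwise Gain Approach}
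\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complex stability radius of an autonomous linear system, with respect to
time-varying perturbations, is expressed exactly in terms of the transfer
function. The state, input and output spaces are arbitrary Banach spaces, and
the semigroup is only assumed to be strongly continuous and exponentially
stable. The formula closes the gap between the upper and lower bounds of
Clark, Latushkin, Montgomery-Smith and Randolph, and shows that periodic
perturbations of rank one determine the radius. A time-domain formula is given
for nonautonomous systems. The optimal constant comparing the radius with the
classical Hilbert-space expression is shown to be the product of the Fourier
type~$2$ constants of the input and output spaces. In particular, the
classical formula characterizes Hilbert spaces. Examples show that no $L^p$
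norm of the input-output operator gives the radius in general. Finally, the
Fourier multiplier condition for internal stability of a stabilizable and
detectable system is replaced by a pointwise one.
\end{abstract}

\section{Introduction}

This paper concerns the robustness of uniform exponential stability for
systems $\dot x(t)=A(t)x(t)+B(t)u(t)$, $y(t)=C(t)x(t)$, whose state, input and
output spaces $X$, $U$ and $Y$ are complex Banach spaces. The operators $A(t)$
may be unbounded, while $B(t)$ and $C(t)$ are bounded. The quantity of
interest is the stability radius $\rstab$, the size of the smallest feedback
$u(t)=\Delta(t)y(t)$ that destroys stability.

Consider first an autonomous system, with transfer function
$H(\lambda)=C(\lambda-A)^{-1}B$ and input-output operator $\bbL$, and write
$\|H\|_\infty=\sup_{s\in\bbR}\|H(is)\|$. If $U$ and $Y$ are Hilbert spaces,
then $\rstab=1/\|H\|_\infty$ by the work of Hinrichsen and Pritchard
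\cite{HP86,HP94}. For Banach spaces, Clark, Latushkin, Montgomery-Smith and
Randolph \cite[Theorem~4.1]{CLMR} proved that
\begin{equation}\label{old}
\frac1{\|\bbL\|_{\mathcal L(L^p)}}\le\rstab\le\frac1{\|H\|_\infty},
\qquad 1\le p<\infty,
\end{equation}
and that the two bounds can differ. Our purpose is to replace \eqref{old},
under the same hypotheses, by the equality
\begin{equation}\label{new}
\frac1{\rstab}=\sup_{\omega>0}\ \sup_{\{u_k\}}\
\operatorname*{ess\,inf}_{t\in[0,2\pi]}
\frac{\bigl\|\sum_kH(ik\omega)u_ke^{ikt}\bigr\|_Y}
{\bigl\|\sum_ku_ke^{ikt}\bigr\|_U},
\end{equation}
where $\{u_k\}$ runs over the nonzero finite sequences in $U$. We call the
right-hand side the \emph{pointwise gain} of $H$. Both bounds in \eqref{old}
can be read from it. The upper bound results from keeping only sums with one
term, and the lower bound from integrating over a period.

As far as we know, \eqref{old} has remained the best general information on
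$\rstab$. The lower bound has been carried over to skew-product flows
\cite{SS}, and two-sided estimates of the same kind hold for Volterra
difference systems \cite{BK}. Exact formulas are available for other classes
of perturbations: for constant $\Delta$ when the semigroup is norm continuous
for $t>0$ \cite{FvN}, for static couplings of certain Hilbert-space systems
\cite{JMW}, and for causal perturbations with memory \cite{Jacob}. In finite
dimensions the time-varying radius has been studied through Lyapunov exponents
\cite{CK,Wirth}. There the role of periodic perturbations is well understood
\cite{PR}, and it reflects the Berger--Wang formula for the joint spectral
radius \cite{BW}. That formula extends to precompact sets of compact operators
\cite{ST}, but it fails for general operators \cite{Gurvits}.

No compactness is available here, and the spectrum of $A$ need not even
determine the stability of the nominal system. The idea of the proof is the
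following. Any single trajectory of a perturbed system can be produced by a
perturbation of rank one. A periodic perturbation of rank one gives rise to a
scalar Hilbert--Schmidt operator, and the traces of its powers are controlled
by the pointwise gain, up to a factor polynomial in the period. Time
invariance allows us to close an arbitrary piece of trajectory into a loop,
and so to recover the terms of the Dyson--Phillips series from these traces.
(For matrices, a trace description of the joint spectral radius is given in
\cite{CZ}.)

Section~2 fixes the notation. Section~3 treats the stability radius, and
Section~4 applies the results to internal and external stability.

We end the Introduction with a summary of the results. Formula \eqref{new} is
Theorem~\ref{main}. Its time-domain counterpart for general nonautonomous
systems is the more elementary Theorem~\ref{nonaut}. Theorem~\ref{sharp} shows
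that
\[
\frac1{\kappa(U)\kappa(Y)\|H\|_\infty}\le\rstab\le\frac1{\|H\|_\infty},
\]
where $\kappa$ is the Fourier type~$2$ constant, and that the constant on the
left is optimal for \emph{every} pair of spaces $U$, $Y$, even among systems
with a finite-dimensional state space. Hence the Hinrichsen--Pritchard formula
holds for all systems only if $U$ and $Y$ are Hilbert spaces
(Corollary~\ref{hilbert}). Example~\ref{exLp} shows that the lower bound in
\eqref{old} can be too small by an arbitrarily large factor for all $p$ at
once. Example~\ref{exscale} shows that for periodic systems its scaled version
is not exact even when $U=Y=\bbC$. Finally, Theorem~\ref{internal} strengthens
the stability criterion of \cite[Theorem~5.4]{CLMR} by putting the pointwise
gain in place of the Fourier multiplier norm.

\section{Notation and Preliminaries}

All Banach spaces are complex and nonzero. The bilinear duality pairing is
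$\la\cdot,\cdot\ra$, and for $v\in U$, $w\in Y^*$, the operator
$y\mapsto\la w,y\ra v$ is written $v\otimes w$. The resolvent set is
$\rho(\cdot)$, the spectral radius is $\spr(\cdot)$, and
$\bbC_+=\{\operatorname{Re}\lambda>0\}$. We use the conventions $1/0=\infty$
and $1/\infty=0$. ``Measurable'' means strongly measurable, and ``stable''
means uniformly exponentially stable.

Let $\U=\{U(t,s)\}_{t\ge s\ge0}$ be a strongly continuous, exponentially
bounded evolution family on $X$. The functions $B(\cdot)$, $C(\cdot)$ and
$\Delta(\cdot)$ take values in $\mathcal L(U,X)$, $\mathcal L(X,Y)$ and
$\mathcal L(Y,U)$, respectively. They are essentially bounded, and measurable
when applied to any fixed vector. The input-output operator is
\[
(\bbL u)(t)=C(t)\int_0^tU(t,s)B(s)u(s)\,ds,
\]
and the perturbed evolution family $\U_\Delta$ is the unique solution of
\begin{equation}\label{varpar}
U_\Delta(t,s)x=U(t,s)x+
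\int_s^tU(t,\tau)B(\tau)\Delta(\tau)C(\tau)U_\Delta(\tau,s)x\,d\tau .
\end{equation}

\begin{rmks}\label{facts}
The following facts are known.

(a) $U_\Delta(t,s)$ is the sum of the Dyson--Phillips series obtained by
iterating \eqref{varpar}. Hence it depends only on $\Delta|_{[s,t]}$, the map
$\zeta\mapsto U_{\zeta\Delta}(t,s)$ is entire, and \eqref{varpar} also holds
with $U$ and $U_\Delta$ interchanged under the integral. If
$\|U(t,s)\|\le Me^{\beta(t-s)}$, then
\[
\|U_\Delta(t,s)\|\le
M\exp\bigl((\beta+M\|B\|_\infty\|C\|_\infty\|\Delta\|_\infty)(t-s)\bigr).
\]

(b) Let $\U$ be stable and $1\le p<\infty$. Then $\U_\Delta$ is stable if and
only if $I-\Delta\bbL$ is invertible on $L^p(\bbR_+,U)$; see Proposition~3.8
and the proof of Theorem~4.2 in \cite{CLMR}. In that case the inverse is
$I+\Delta\bbL_\Delta$, where $\bbL_\Delta$ is the input-output operator of
$(\U_\Delta,B,C)$.
\end{rmks}

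In the autonomous case $B$ and $C$ are constant and $U(t,s)=T(t-s)$, where
$T(t)=e^{tA}$ is a strongly continuous semigroup with growth bound
$\omega_0(A)$. We put $h(t)=CT(t)B$ for $t\ge0$, and $h(t)=0$ for $t<0$. A
\emph{trigonometric polynomial} is a finite sum
$u(t)=\sum_{k\in\bbZ}e^{ik\omega t}u_k$, with any $\omega>0$.

\begin{defn}
Let $\alpha\in\bbR$ and $\alpha+i\bbR\subset\rho(A)$. For a $U$-valued
trigonometric polynomial $u$, set
$(H_\alpha u)(t)=\sum_ke^{ik\omega t}H(\alpha+ik\omega)u_k$. The
\emph{pointwise gain} $\mu_\alpha\in[0,\infty]$ is the supremum of those
$\gamma\ge0$ for which some nonzero trigonometric polynomial $u$ satisfies
\[
\|(H_\alpha u)(t)\|\ge\gamma\|u(t)\|\quad\text{for all }t\in\bbR .
\]
\end{defn}

Thus $\mu_0$ is the right-hand side of \eqref{new}. Polynomials with one term
give
\begin{equation}\label{oneterm}
\sup_{s\in\bbR}\|H(\alpha+is)\|\le\mu_\alpha .
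\end{equation}
If the semigroup is stable, then $H_0u=h*u$, the convolution being taken on
$\bbR$, and so $\mu_0\le\int_0^\infty\|h(t)\|\,dt<\infty$.

The next lemma reduces a given trajectory to a feedback of rank one.

\begin{lem}\label{select}
Let $u$ and $y$ be measurable functions on an interval, with values in $U$ and
$Y$, such that $\|u(t)\|\le r\|y(t)\|$ a.e. For each $r_1>r$ there are
measurable functions $v$ and $w$, with values in the unit balls of $U$ and
$Y^*$, such that $u=r_1(v\otimes w)y$ a.e.
\end{lem}

\begin{proof}
Almost all values of $y$ lie in a separable subspace. Take a sequence
$(y_n^*)$ in the unit ball of $Y^*$ that is norming for this subspace. Let
$w(t)$ be the first $y_n^*$ with $r_1|\la y_n^*,y(t)\ra|\ge r\|y(t)\|$, and put
$v=u/(r_1\la w,y\ra)$, where $0/0=0$.
\end{proof}

\section{Stability Radius}

For a stable family $\U$, the (complex) \emph{stability radius} is
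\[
\rstab=\sup\{r\ge0:\|\Delta(\cdot)\|_\infty\le r\Rightarrow
\U_\Delta\text{ is stable}\}.
\]
In this section we compute it, and then compare it with each of the bounds in
\eqref{old}.

\subsection{General formulas}

The main result is the following theorem, which is proved in
Subsection~\ref{autsub}.

\begin{thm}\label{main}
Let $X$, $U$ and $Y$ be Banach spaces, let $\{e^{tA}\}_{t\ge0}$ be a stable
strongly continuous semigroup on $X$, and let $B\in\mathcal L(U,X)$ and
$C\in\mathcal L(X,Y)$. Then
\[
\rstab=1/\mu_0 .
\]
Moreover, for each $r>\rstab$ there is a trigonometric polynomial $\Delta$,
with values of rank at most one and with $\|\Delta\|_\infty<r$, for which
$\dot x=(A+B\Delta(t)C)x$ has a nonzero periodic mild solution.
\end{thm}

A nonautonomous system has no periodic regimes in general, but its radius is
still determined by a pointwise comparison of input and output. To see this we
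first check that stability inside the radius is uniform in the perturbation.

\begin{lem}\label{uniform}
Let $\U$ be a stable evolution family, $1\le p<\infty$ and $r<\rstab$. Then
the operators $(I-\Delta\bbL)^{-1}$, $\|\Delta\|_\infty\le r$, are uniformly
bounded on $L^p(\bbR_+,U)$.
\end{lem}

\begin{proof}
We claim that for some $n$ one has $\|U_\Delta(t,s)\|\le ne^{-(t-s)/n}$
whenever $\|\Delta\|_\infty\le r$ and $t\ge s\ge n$. Otherwise one can choose
inductively integers $n_j$, times $n_j\le s_j\le t_j<n_{j+1}$, and $\Delta_j$
with $\|\Delta_j\|_\infty\le r$, such that
$\|U_{\Delta_j}(t_j,s_j)\|>n_je^{-(t_j-s_j)/n_j}$. The perturbation equal to
$\Delta_j$ on $[s_j,t_j]$ and to zero elsewhere then destroys stability, a
contradiction. Remarks~\ref{facts}(a) give a uniform bound on $[0,n]$. So the
families $\U_\Delta$ are stable with common constants, and
Remarks~\ref{facts}(b) finish the proof.
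\end{proof}

\begin{thm}\label{nonaut}
Let $\U$ be a stable evolution family and $1\le p<\infty$. Then $\rstab$ is
the supremum of those $r\ge0$ for which there is $c>0$ such that
\begin{equation}\label{defect}
\int_0^\infty\bigl(\|u(t)\|-r\|(\bbL u)(t)\|\bigr)_+^p\,dt\ge
c\int_0^\infty\|u(t)\|^p\,dt,\qquad u\in L^p(\bbR_+,U).
\end{equation}
\end{thm}

\begin{proof}
Assume \eqref{defect}, and let $\|\Delta\|_\infty\le r$. Then
$\|(I-\zeta\Delta\bbL)u\|_p^p\ge c\|u\|_p^p$ for $0\le\zeta\le1$. By the
method of continuity $I-\Delta\bbL$ is invertible. Hence $r\le\rstab$.

Conversely, let $r<r_1<\rstab$. Given $u$, write $u=u_1+u_2$, where
$u_1(t)=\min\{1,r\|(\bbL u)(t)\|/\|u(t)\|\}\,u(t)$. Then $\|u_2\|_p^p$ is the
left-hand side of \eqref{defect}. By Lemma~\ref{select}, $u_1=\Delta\bbL u$
for some $\Delta$ with $\|\Delta\|_\infty\le r_1$. Thus
$u=(I-\Delta\bbL)^{-1}u_2$, and Lemma~\ref{uniform} gives \eqref{defect}.
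\end{proof}

If $r\|\bbL\|<1$, then \eqref{defect} holds by the triangle inequality. This
recovers the nonautonomous lower bound of \cite[Theorem~3.2]{HP94} and
\cite[Theorem~4.2]{CLMR}.

\subsection{Autonomous systems}\label{autsub}

We begin with the easy half of Theorem~\ref{main}, in a form that will be used
again.

\begin{lem}\label{easy}
Let the semigroup be stable and $\gamma>0$. Suppose that a bounded continuous
function $u:\bbR\to U$ does not tend to zero at $+\infty$ and satisfies
$\|(h*u)(t)\|\ge\gamma\|u(t)\|$ for all $t$. Then $\rstab\le1/\gamma$. In
particular, $\mu_0\le1/\rstab$.
\end{lem}

\begin{proof}
Put $x(t)=\int_{-\infty}^tT(t-s)Bu(s)\,ds$, so that $Cx=h*u$. For
$r_1>1/\gamma$, Lemma~\ref{select} gives $\Delta$ with
$\|\Delta\|_\infty\le r_1$ and $u=\Delta Cx$. By uniqueness in \eqref{varpar},
$x(t)=U_\Delta(t,0)x(0)$. Since $x(t)$ does not tend to zero, $\U_\Delta$ is
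not stable.
\end{proof}

A \emph{test pair} consists of trigonometric polynomials
$v=\sum_le^{il\omega t}v_l$ and $w=\sum_je^{ij\omega t}w_j$, with values in the
unit balls of $U$ and $Y^*$, together with their common period
$\tau=2\pi/\omega$. Suppose that the resolvent of $A$ exists and is bounded on
$\alpha+i\bbR$. For $z=\alpha+i\xi$, define an operator $S_z$ on the scalar
space $L^2(\bbR/\tau\bbZ)$ by
\begin{equation}\label{Sz}
S_ze^{ik\omega t}=\sum_{j,l}\la w_j,H(z+i(k+l)\omega)v_l\ra\,
e^{i(k+j+l)\omega t}.
\end{equation}
Its matrix has finitely many nonzero diagonals. Also,
$(\alpha+is-A)^{-1}x\to0$ as $|s|\to\infty$ for $x$ in the domain of $A$, and
hence for all $x\in X$. So the entries tend to zero along the diagonals, and
$S_z$ is compact. By the resolvent identity it is norm continuous in $\xi$.
Since the spectral radius is continuous on compact operators, $\spr(S_z)$ is
continuous in $\xi$. If $\xi/\omega$ is rational and $g$ is a scalar
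trigonometric polynomial of period $\tau$, then
\begin{equation}\label{Sz2}
u=e^{i\xi t}gv\ \text{ is a trigonometric polynomial, and }\
\la w,H_\alpha u\ra=e^{i\xi t}S_zg .
\end{equation}

\begin{prop}\label{sprmu}
If the resolvent of $A$ is bounded on $\alpha+i\bbR$, then
$\spr(S_{\alpha+i\xi})\le\mu_\alpha$ for every test pair and every
$\xi\in\bbR$.
\end{prop}

\begin{proof}
By continuity we may assume that $\xi/\omega$ is rational. Write
$S=S_{\alpha+i\xi}$, and let $Sg=\lambda g$ with $g\ne0$ and $\lambda\neq0$. We
must show that $|\lambda|\le\mu_\alpha$.

Let $d\ge1$ bound the distance of the nonzero diagonals of $S$ from the main
one, and put $M_n=\sup_{|k|\ge n}|\hat g(k)|$. Since the entries of $S$ tend to
zero, the eigenvalue equation gives $M_n\le M_{n-d}/2$ for large $n$. Thus
$\hat g$ decays exponentially, and $g$ is real analytic. It has finitely many
zeros in a period, of orders at most $m$, say.

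Let $\W\subset C^m$ be the Banach space of $\tau$-periodic functions with norm
$\sum_k(1+|k|)^m|\hat f(k)|$. The operator $S$ is bounded on $\W$. Let $\W_1$
consist of those $f\in\W$ that vanish at each zero of $g$ to at least the same
order as $g$. By Taylor's formula there is $c$ such that
\[
|f(t)|\le c\|f\|_{\W}\,|g(t)|,\qquad f\in\W_1,\quad t\in\bbR .
\]
The subspace $\W_0=\{f\in\W_1:Sf\in\W_1\}$ contains $g$, and it is closed and
of finite codimension in $\W$. A dense subspace meets such a subspace densely.
So for $0<\eps<\min\{1,|\lambda|\}$ there is a trigonometric polynomial
$g_1\in\W_0$ so close to $g$ in $\W$ that, at every point,
\[
|g_1-g|\le\eps|g|,\qquad|Sg_1-\lambda g|\le\eps|g| .
\]
For $u=e^{i\xi t}g_1v$, formula \eqref{Sz2} gives
\[
\|H_\alpha u\|\ge|Sg_1|\ge(|\lambda|-\eps)|g|\ge
\frac{|\lambda|-\eps}{1+\eps}\,\|u\|
\]
at every point. In particular $u\ne0$. Now let $\eps\to0$.
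\end{proof}

For the rest of this subsection the semigroup is stable, and
$\|h(t)\|\le Me^{-at}$ with $a>0$. Set
\[
\nu=\sup\{\spr(S_{i\xi}):\ \xi\in\bbR,\ (v,w)\text{ a test pair}\}.
\]
We know that $\nu\le\mu_0\le1/\rstab$, and we aim to show that
$1/\rstab\le\nu$. The first step is to bound the contribution of a signal that
travels exactly once around a period. Below, $\nu^0=1$.

\begin{lem}\label{trace}
Let $v$ and $w$ be measurable functions on $[0,\tau]$ with values in the unit
balls of $U$ and $Y^*$. Put $a_m(t,s)=\la w(t),h(t-s+m\tau)v(s)\ra$. Then, for
$n\ge2$,
\begin{equation}\label{loop}
\Bigl|\int_{0<t_1<\dots<t_n<\tau}a_1(t_1,t_n)\prod_{j=2}^na_0(t_j,t_{j-1})\,
dt_1\cdots dt_n\Bigr|\le\Bigl(\frac{M\tau}{1-e^{-a\tau}}\Bigr)^2\nu^{n-2}.
\end{equation}
\end{lem}

\begin{proof}
The Fej\'er means of $v$ and $w$ are test pairs, and a subsequence of them
converges a.e.\ to $(v,w)$. By dominated convergence we may therefore assume
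that $(v,w)$ is a test pair. Then $S=S_{i\xi}$ is the integral operator on
$[0,\tau]$ with kernel
\[
S(t,s)=\sum_{m\ge0}e^{-i\xi(t-s+m\tau)}a_m(t,s),\qquad
|S(t,s)|\le\frac M{1-e^{-a\tau}} .
\]
Let $\lambda_j$ be its eigenvalues, counted with algebraic multiplicity.
Lidskii's theorem gives $\tr S^n=\sum\lambda_j^n$, and Weyl's inequality bounds
$\sum|\lambda_j|^2$ by the square of the Hilbert--Schmidt norm; see
\cite{Simon}. So $|\tr S^n|$ is at most the right-hand side of \eqref{loop},
for every $\xi$. On the other hand,
\[
\tr S^n=\sum_{m_1,\dots,m_n\ge0}e^{-i\xi\tau(m_1+\dots+m_n)}
\int_{[0,\tau]^n}a_{m_1}(t_1,t_n)\prod_{j=2}^na_{m_j}(t_j,t_{j-1})\,
dt_1\cdots dt_n,
\]
which is an absolutely convergent Fourier series in $\xi$. We have
$a_0(t,s)=0$ for $t<s$. By cyclic symmetry, the coefficient of $e^{-i\xi\tau}$
is therefore $n$ times the integral in \eqref{loop}. A Fourier coefficient is
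bounded by the supremum of the function, and \eqref{loop} follows.
\end{proof}

The next step removes the closing factor $a_1$. For $\delta>0$ define
$\Phi:L^\infty([0,\delta],U)\to X$ and $\Psi:X\to L^1([0,\delta],Y)$ by
\[
\Phi f=\int_0^\delta T(\delta-s)Bf(s)\,ds,\qquad(\Psi x)(t)=CT(t)x .
\]

\begin{lem}\label{closing}
Assume that $h\not\equiv0$ and $r\nu<1$. There are $\delta>0$ and $c>0$ such
that
\[
\|\Psi\,U_\Delta(s_0+\sigma,s_0)\,\Phi\|\le c(1+\sigma)^2
\quad\text{whenever }s_0,\sigma\ge0\text{ and }\|\Delta\|_\infty\le r .
\]
\end{lem}

\begin{proof}
Choose unit vectors $u_0\in U$, $y_0^*\in Y^*$ and a time $b>0$ such that the
function $h_0(t)=\la y_0^*,h(t)u_0\ra$ is positive at $b$. Choose
$0<\delta<b/2$ so that $\operatorname{Re}h_0>0$ on $[b-2\delta,b+2\delta]$. Let
$\phi$ be a smooth probability density supported in $(-\delta,\delta)$. The
function $x\mapsto\int\phi(\eta)h_0(x+b+\eta)\,d\eta$ is smooth and has no
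zeros in $[-\delta,\delta]$. Its reciprocal agrees there with a smooth function
of compact support. By Fourier inversion there is $\psi\in L^1(\bbR)$ with
\begin{equation}\label{unity}
\iint\psi(\lambda)\phi(\eta)\,e^{i\lambda x}h_0(x+b+\eta)\,d\eta\,d\lambda=1,
\qquad|x|\le\delta .
\end{equation}

By time invariance we may take $s_0=0$. Let $v$, $w$ be measurable functions
on $[0,\sigma]$, and $f$, $g$ measurable functions on $[0,\delta]$, where $v$
and $f$ have values in the unit ball of $U$, and $w$ and $g$ in the unit ball
of $Y^*$. Write $U_{\zeta v\otimes w}(\sigma,0)=\sum_{n\ge0}\zeta^nD_n$. Thus
$D_0=T(\sigma)$ and
\[
D_nx=\int_{0<t_1<\dots<t_n<\sigma}\la w(t_1),CT(t_1)x\ra
\prod_{j=2}^n\la w(t_j),h(t_j-t_{j-1})v(t_{j-1})\ra\;
T(\sigma-t_n)Bv(t_n)\,dt_1\cdots dt_n .
\]
Fix $\lambda\in\bbR$, $|\eta|<\delta$ and $|\zeta_1|=|\zeta_2|=1$. Put
$\tau=\sigma+\delta+b+\eta$, which exceeds $\sigma+2\delta$. Define a pair
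$(\tilde v,\tilde w)$ on $[0,\tau]$ by
\begin{alignat*}{2}
(\tilde v,\tilde w)(s)&=(\zeta_1f(s),\ e^{i\lambda s}y_0^*),
 &\qquad&0<s<\delta,\\
(\tilde v,\tilde w)(\delta+t)&=(v(t),\ w(t)),&&0<t<\sigma,\\
(\tilde v,\tilde w)(\delta+\sigma+t)&=(\zeta_2e^{-i\lambda t}u_0,\ g(t)),
 &&0<t<\delta,
\end{alignat*}
and by zero elsewhere. Apply Lemma~\ref{trace} to this pair, with $n+2$ points.
Each point of integration carries exactly one factor $\tilde v$. So the
integral in \eqref{loop} is a polynomial in $\zeta_1,\zeta_2$, and the
coefficient of $\zeta_1\zeta_2$ comes from the configurations with exactly one
point in $(0,\delta)$ and exactly one in $(\delta+\sigma,2\delta+\sigma)$. These
must be the first and the last point. Cauchy's estimate for this coefficient
reads
\[
\Bigl|\int_0^\delta\!\!\int_0^\delta e^{i\lambda(s-t)}h_0(s-t+b+\eta)\,
\la g(t),CT(t)D_nT(\delta-s)Bf(s)\ra\,ds\,dt\Bigr|\le c_1(1+\sigma)^2\nu^n,
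\]
where $c_1$ depends only on $M$, $a$, $b$ and $\delta$. Integrate against
$\psi(\lambda)\phi(\eta)$, use \eqref{unity} with $x=s-t$, and take the
supremum over $g$. This gives
\[
\|\Psi D_n\Phi f\|\le c_1\|\psi\|_1(1+\sigma)^2\nu^n,\qquad n\ge0 .
\]
Choose $r_1>r$ with $r_1\nu<1$. Summing over $n$, we obtain
\begin{equation}\label{rankone}
\|\Psi\,U_{r_1v\otimes w}(\sigma,0)\,\Phi f\|\le
\frac{c_1\|\psi\|_1}{1-r_1\nu}\,(1+\sigma)^2 .
\end{equation}

Finally, let $\Delta$ be arbitrary with $\|\Delta\|_\infty\le r$, and put
$x(t)=U_\Delta(t,0)\Phi f$. Lemma~\ref{select} provides $v$ and $w$ with
$\Delta Cx=r_1(v\otimes w)Cx$. By uniqueness,
$x(\sigma)=U_{r_1v\otimes w}(\sigma,0)\Phi f$, so \eqref{rankone} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $h\equiv0$, then $\nu=\mu_0=0$, and $\rstab=\infty$ by
Remarks~\ref{facts}(b). So let $h\not\equiv0$. Fix $r>0$ with $r\nu<1$, and take
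$\delta$ from Lemma~\ref{closing}.

For $\|\Delta\|_\infty\le r$ and $s\ge0$, set
\[
P=T(\delta),\qquad P_j=U_\Delta(s+j\delta,\,s+(j-1)\delta),\qquad Q_j=P_j-P .
\]
The two forms of \eqref{varpar} give factorizations
$Q_j=\Phi\,\Xi_j=\Theta_j\Psi$, with operators $\Xi_j$ and $\Theta_j$ bounded
independently of $j$, $s$ and $\Delta$. Expand the product of the factors
$P+Q_j$ according to the first and last index at which $Q_j$ is chosen:
\[
P_N\cdots P_1=P^N+\sum_jP^{N-j}Q_jP^{j-1}
+\sum_{i<j}P^{N-j}\,\Theta_j\,
\bigl(\Psi P_{j-1}\cdots P_{i+1}\Phi\bigr)\,\Xi_i\,P^{i-1}.
\]
By Lemma~\ref{closing} the operators in parentheses have norm $O(N^2)$, and
$\sum_j\|P^j\|<\infty$. Together with Remarks~\ref{facts}(a), this shows that
\begin{equation}\label{poly}
\|U_\Delta(t,s)\|\le c(1+t-s)^2,\qquad t\ge s\ge0,\quad\|\Delta\|_\infty\le r .
\end{equation}

Now let $\|\Delta\|_\infty\le1$, and consider the entire function
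$\zeta\mapsto U_{\zeta\Delta}(t,s)$. By Remarks~\ref{facts}(a), there are
$r_0\in(0,r)$ and $M',a'>0$ such that its norm is at most $M'e^{-a'(t-s)}$ for
$|\zeta|\le r_0$. For $|\zeta|=r$ it satisfies \eqref{poly}. If
$|\zeta|=r_0^\theta r^{1-\theta}$ with $0<\theta<1$, the three circles theorem
gives
\[
\|U_{\zeta\Delta}(t,s)\|\le\bigl(M'e^{-a'(t-s)}\bigr)^\theta
\bigl(c(1+t-s)^2\bigr)^{1-\theta}.
\]
Hence $\U_{\zeta\Delta}$ is stable for all $|\zeta|<r$, and $\rstab\ge r$. In
view of Proposition~\ref{sprmu} and Lemma~\ref{easy}, we have proved
\begin{equation}\label{three}
\nu=\mu_0=1/\rstab .
\end{equation}

For the last assertion, let $r>\rstab$. By \eqref{three} and continuity in
$\xi$, there are a test pair, a number $\xi$ with $\xi/\omega$ rational, and an
eigenfunction $g$ with $S_{i\xi}g=\lambda g$ and $|\lambda|>1/r$. Put
$\Delta=\lambda^{-1}v\otimes w$ and $u=e^{i\xi t}gv$. Then
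$x(t)=\int_{-\infty}^tT(t-s)Bu(s)\,ds$ is periodic, and
$\la w,Cx\ra=\lambda e^{i\xi t}g$. Thus $x\ne0$ and $\Delta Cx=u$, so $x$ is the
required solution.
\end{proof}

\subsection{The norm of the transfer function}

We next determine how far $\rstab$ can lie below $1/\|H\|_\infty$. For a
function $f$ from a finite abelian group $G$ to a Banach space, put
$\hat f(\chi)=|G|^{-1/2}\sum_{x\in G}\overline{\chi(x)}f(x)$. We identify a
product of cyclic groups with its dual, so that applying the transform twice
gives $f(-x)$. The \emph{Fourier type $2$ constant}
$\kappa(Z)\in[1,\infty]$ of a Banach space $Z$ is the least $\kappa$ such that
\[
\sum_{\xi\in\bbZ_N}\|\hat f(\xi)\|^2\le\kappa^2\sum_{x\in\bbZ_N}\|f(x)\|^2
\quad\text{for all }N\ge1\text{ and all }f:\bbZ_N\to Z .
\]

\begin{thm}\label{sharp}
For any Banach spaces $U$ and $Y$,
\[
\inf\ \rstab\,\|H\|_\infty=\frac1{\kappa(U)\kappa(Y)},
\]
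where the infimum is over all stable autonomous systems with input space $U$,
output space $Y$ and $H\not\equiv0$. The infimum is unchanged if $X$ is
required to be finite dimensional and $A$ diagonal.
\end{thm}

The constant $\kappa$ concerns $\ell^2$ norms, whereas the radius depends on
pointwise inequalities. The following lemma passes from the former to the
latter without loss.

\begin{lem}\label{mimic}
Let $0<\alpha<\kappa(Z)$. There are a finite abelian group $G$ and nonzero
functions $F:G\to Z$ and $s:G\to\bbC$ such that
\[
\|F\|\le|s|\quad\text{and}\quad\|\hat F\|\ge\alpha|\hat s|
\quad\text{at every point.}
\]
\end{lem}

\begin{proof}
For a nonempty finite set $I$, put $e_I=|I|^{-1/2}1_I$. Every finite abelian
group $D$ carries a scalar function $c_D$ with $|c_D|=|\hat c_D|=e_D$. On
$\bbZ_n$ one can take $n^{-1/2}\exp(\pi ix(x+n)/n)$, whose translates are
orthonormal, and in general one takes tensor products.

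Choose $f:\bbZ_N\to Z$ with $\sum\|\hat f(\xi)\|^2>\alpha^2\sum\|f(x)\|^2$.
After multiplying $f$ by a large constant, the integers
\[
p_x=\lceil\|f(x)\|^2\rceil,\qquad
q_\xi=\lfloor\alpha^{-2}\|\hat f(\xi)\|^2\rfloor
\]
satisfy $1\le n:=\sum p_x\le\sum q_\xi$. Let $R$ be the product of those that
are nonzero. Put $D=\bbZ_N\times\bbZ_R$ and $f_1=f\otimes c_{\bbZ_R}$. Whenever
$p_x\ne0$, split $\{x\}\times\bbZ_R$ into the $p_x$ cosets of the subgroup of
index $p_x$ in $\bbZ_R$. This gives disjoint cosets $I_1,\dots,I_n$ of
subgroups of $D$. Do the same with the numbers $q_\xi$, and retain $n$ of the
resulting cosets, $J_1,\dots,J_n$. Then
\[
\|f_1\|\le a:=\sum_ie_{I_i},\qquad
\|\hat f_1\|\ge\alpha b,\quad\text{where }b:=\sum_ie_{J_i}.
\]

There is a scalar function $\phi_i$ on $D$ with $|\phi_i|=e_{I_i}$ and
$|\hat\phi_i|=e_D$. Indeed, if $I_i$ is a coset of $E$, extend $c_E$ by zero and
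translate it. Dually, there is $\psi_i$ with $|\psi_i|=e_D$ and
$|\hat\psi_i|=e_{J_i}$. On $D\times D$ define
\[
F_0=f_1\otimes c_D,\qquad F_1=c_D\otimes f_1,\qquad
s_0=\sum_i\phi_i\otimes\psi_i,\qquad s_1=\sum_i\psi_i\otimes\phi_i .
\]
The terms of $s_0$ have disjoint supports, and so do their transforms. Hence
$|s_0|=a\otimes e_D$ and $|\hat s_0|=e_D\otimes b$. The same holds for $s_1$
with the factors reversed. Therefore
\begin{equation}\label{crossed}
\|F_j\|\le|s_j|,\qquad\|\hat F_j\|\ge\alpha|\hat s_{1-j}|,\qquad j=0,1 .
\end{equation}

It remains to match the indices. On $\bbZ_2\times\bbZ_2$ let
$\chi_{kl}=1_{\{k\}}\otimes\widehat{1_{\{l\}}}$. Then
$|\chi_{kl}|=1_{\{k\}}\otimes e_{\bbZ_2}$ and
$|\hat\chi_{kl}|=e_{\bbZ_2}\otimes1_{\{l\}}$. By \eqref{crossed}, the functions
\[
F=F_0\otimes\chi_{00}+F_1\otimes\chi_{11},\qquad
s=s_0\otimes\chi_{01}+s_1\otimes\chi_{10}
\]
on $G=D^2\times\bbZ_2^2$ have the required properties.
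\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $u\ne0$ be a trigonometric polynomial with $\|H_0u\|\ge\gamma\|u\|$
everywhere. Sample $u$ and $y=H_0u$ at $N$ equally spaced points of a period,
where $N$ exceeds twice the degree of $u$. In the norms of $\ell^2(\bbZ_N)$,
\[
\gamma\|u\|\le\|y\|\le\kappa(Y)\|\hat y\|\le\kappa(Y)\|H\|_\infty\|\hat u\|
\le\kappa(U)\kappa(Y)\|H\|_\infty\|u\| .
\]
By Theorem~\ref{main}, the infimum is at least $1/(\kappa(U)\kappa(Y))$.

For the converse, take $0<\alpha<\kappa(U)$, $0<\beta<\kappa(Y)$ and
$0<\gamma<\alpha\beta$. Let $(F,s)$ and $(F',s')$ be given by Lemma~\ref{mimic}
for $(U,\alpha)$ and $(Y,\beta)$. On the product $G$ of the two groups, put
$u_0=F\otimes\widehat{s'}$ and $y_0=\alpha s\otimes\widehat{F'}$. Then $u_0\ne0$
and, at every point,
\begin{equation}\label{finitepair}
\|y_0\|\ge\alpha\beta\|u_0\|,\qquad\|\hat y_0\|\le\|\hat u_0\| .
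\end{equation}

We transfer this pair to a torus. Regard $G$ as a subgroup of
$\bbT^d=(\bbR/2\pi\bbZ)^d$, and take $\delta\in(0,1)$ so small that the cubes
$x+[-\pi\delta,\pi\delta]^d$, $x\in G$, are disjoint. Let
$\psi(\theta)=\prod_j\cos(\theta_j/\delta)$ on $[-\pi\delta/2,\pi\delta/2]^d$,
and $\psi=0$ elsewhere. For $0<\eta\le\pi\delta/2$, let $\phi$ be the uniform
probability measure on $[-\eta,\eta]^d$. On $\supp\psi$ we have
\[
\phi*\psi>0,\qquad
\phi*\psi\ge\Bigl(\frac{\sin(\eta/\delta)}{\eta/\delta}\Bigr)^d\psi .
\]
The second inequality holds because, in each variable, the truncated cosine
dominates the full cosine on $[-\pi\delta,\pi\delta]$. Define
\[
u_1=\sum_{x\in G}\psi(\cdot-x)u_0(x),\qquad
y_1=\sum_{x\in G}(\phi*\psi)(\cdot-x)y_0(x).
\]
If $\eta$ is small, then \eqref{finitepair} and $|\hat\phi|\le1$ give
\begin{equation}\label{toruspair}
\|y_1\|>\gamma\|u_1\|\ \text{ on the compact set }\supp u_1,\qquad
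\|\hat y_1(k)\|\le\|\hat u_1(k)\|\ \text{ for }k\in\bbZ^d,
\end{equation}
where the hats now denote Fourier coefficients. Both properties persist if
$y_1$ is replaced by a Fej\'er mean of high order. So we may assume that
$\Lambda=\{k:\hat y_1(k)\ne0\}$ is finite.

For $k\in\Lambda$ choose $u_k^*\in U^*$ with $\la u_k^*,\hat u_1(k)\ra=1$ and
$\|u_k^*\|=1/\|\hat u_1(k)\|$. Let $\Omega\in\bbR^d$ have rationally independent
coordinates. For $\eps>0$ define a stable system on $X=\bbC^\Lambda$ by
\[
A=\operatorname{diag}(ik\cdot\Omega-\eps),\qquad
Bu=(\eps\la u_k^*,u\ra)_{k\in\Lambda},\qquad
Cx=\sum_{k\in\Lambda}x_k\hat y_1(k).
\]
The numbers $k\cdot\Omega$ are distinct, so \eqref{toruspair} gives
\[
\|H\|_\infty\le\sup_{s\in\bbR}\sum_{k\in\Lambda}
\frac\eps{|\eps+i(s-k\cdot\Omega)|}=1+O(\eps).
\]
Let $f:\bbT^d\to U$ be continuous. As $\eps\to0$, the convolution of $h$ with
$t\mapsto f(t\Omega)$ converges uniformly on $\bbR$ to
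\[
\sum_{k\in\Lambda}\la u_k^*,\hat f(k)\ra\,e^{itk\cdot\Omega}\,\hat y_1(k).
\]
This is clear when $f$ has finitely many nonzero Fourier coefficients, and it
follows in general because $\int\|h\|\le|\Lambda|$. Taking $f=u_1$ and
$u(t)=u_1(t\Omega)$, we find that $(h*u)(t)\to y_1(t\Omega)$ uniformly. By
\eqref{toruspair}, $\|h*u\|\ge\gamma\|u\|$ everywhere once $\eps$ is small. By
Kronecker's theorem $u$ does not tend to zero at $+\infty$. Lemma~\ref{easy} now
gives $\rstab\|H\|_\infty\le(1+O(\eps))/\gamma$. Let $\eps\to0$, and then
$\gamma\to\kappa(U)\kappa(Y)$.
\end{proof}

\begin{cor}\label{hilbert}
Fix $U$ and $Y$, and consider all stable autonomous systems with these input
and output spaces.
\begin{enumerate}
\item[(i)] The formula $\rstab=1/\|H\|_\infty$ holds for all of them if and
only if $U$ and $Y$ are Hilbert spaces.
\item[(ii)] There is $c>0$ with $\rstab\ge c/\|H\|_\infty$ for all of them if
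and only if $U$ and $Y$ are isomorphic to Hilbert spaces.
\item[(iii)] For $U=\ell^p_m$ and $Y=\ell^q_n$, $1\le p,q\le\infty$, the best
constant in {\rm(ii)} is $m^{-|1/2-1/p|}\,n^{-|1/2-1/q|}$.
\end{enumerate}
\end{cor}

\begin{proof}
By Parseval's formula, $\kappa(Z)$ is at most the Banach--Mazur distance from
$Z$ to a Hilbert space. If $\kappa(Z)=1$, then the transform on $\bbZ_2$, which
is its own inverse, is an isometry. This is the parallelogram law, and (i)
follows.

If $\kappa(Z)<\infty$, then Riemann sums give
$\int_0^1\|\sum_ke^{2\pi ikt}z_k\|^2dt\le\kappa(Z)^2\sum_k\|z_k\|^2$ for all
finite sequences in $Z$. By Kwapie\'n's theorem \cite{Kwapien}, such an
inequality forces $Z$ to be isomorphic to a Hilbert space. This proves (ii).

Finally, $\kappa(\ell^q_n)\le n^{|1/2-1/q|}$ by comparison with $\ell^2_n$. The
function on $\bbZ_n$ whose values are the unit vectors attains this bound for
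$q\le2$, and its transform does so for $q\ge2$.
\end{proof}

For a finite-dimensional state space, the radius with respect to constant
perturbations equals $1/\|H\|_\infty$ \cite[Corollary~4.7]{CLMR}. Thus
Theorem~\ref{sharp} also gives the worst possible ratio between the constant
and the time-varying radius, for any prescribed norms on $U$ and $Y$.

\subsection{Two counterexamples}

We turn to the lower bound in \eqref{old}. The first example shows that
optimizing over $p$ does not give the radius, even up to a constant factor.

\begin{example}\label{exLp}
Let $U=\ell^1_N$ and $Y=\ell^\infty_{N+1}$. Define a kernel $h_1$ by the
following formulas for $y=h_1*u$:
\[
y_0(t)=\sum_{j=1}^NN\int_{(j-1)/N}^{j/N}u_j(t-s)\,ds,\qquad
y_i(t)=\int_{i-1}^iu_1(t-s)\,ds,\quad1\le i\le N .
\]
Put $[u]=\sup_t\int_t^{t+1}\|u(s)\|\,ds$. Then $[y_0]\le2[u]$, and
$|y_i(t)|\le[u]$ for $i\ge1$. So $[h_1*u]\le3[u]$.

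On the other hand, if $u_1=1_{[0,2]}$ and the other components vanish, then
$\|u\|_p\le2$ and $\|y(t)\|\ge1$ on $[1,N+1]$. If each $u_j$ is the indicator
function of $[1-j/N,\,1-j/N+2/N]$, then $\|u\|_p\le2$ and $y_0=N$ on
$[1,1+1/N]$. So convolution with $h_1$ has norm at least
$\frac12\max\{N^{1/p},N^{1-1/p}\}\ge\frac12\sqrt N$ on $L^p(\bbR_+)$.

The functions $t^ke^{-t}$ span a dense subspace of $L^1(\bbR_+)$. Hence some
stable finite-dimensional system has a kernel $h$ with $\int\|h-h_1\|\le1$. For
this system $[h*u]\le4[u]$, and so $\mu_0\le4$. By Theorem~\ref{main},
\[
\rstab\ge\tfrac14,\qquad\text{whereas}\qquad
\|\bbL\|_{\mathcal L(L^p)}\ge\tfrac12\sqrt N-1\quad\text{for all }
1\le p<\infty .
\]
\hfill$\diamondsuit$
\end{example}

For nonautonomous systems the lower bound can be improved by scalar changes of
variables, an idea that goes back to \cite{HIP}. If $\theta>0$ and
$\theta,1/\theta\in L^\infty(\bbR_+)$, then $\theta$ commutes with $\Delta$, and
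Remarks~\ref{facts}(b) give
\begin{equation}\label{scaled}
\rstab\ge\sup_{p,\theta}\ \|\theta\bbL\theta^{-1}\|_{\mathcal L(L^p)}^{-1}.
\end{equation}
The next example shows that \eqref{scaled}, unlike Theorem~\ref{nonaut}, is not
exact, even with one input and one output. It is modeled on the known gap
between the structured singular value and its scaling bound \cite{PD}.

\begin{example}\label{exscale}
Let $X=\bbC^2$ with the Euclidean norm, $U=Y=\bbC$ and $A=-I$. Let $(b_j,c_j)$,
$1\le j\le6$, be orthonormal eigenbases of the three Pauli matrices, each taken
in both orders. Let $B(t)$ and $C(t)$ have period $6\eps$, with $B(t)=b_j$ and
$C(t)=c_j^*$ on $[(j-1)\eps,j\eps)$.

Since $c_j^*b_j=0$, the perturbed evolution over the $j$th interval of a period
is $e^{-\eps}(I+\eps\delta_jb_jc_j^*)$, where $\delta_j$ is the mean of $\Delta$
on that interval. For a unit vector $x$, the values $n_1,n_2,n_3$ of the three
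Pauli quadratic forms satisfy $\sum n_i^2=1$. So
\[
\sum_{j=1}^6|b_j^*x|\,|c_j^*x|=\sum_{i=1}^3\sqrt{1-n_i^2}\le\sqrt6 .
\]
If $\|\Delta\|_\infty\le r$, the evolution over each period therefore has norm
at most $1-(6-\sqrt6\,r)\eps+O(\eps^2)$. Hence $\rstab\ge2.4$ for small $\eps$.

Now take two copies of the system, with Euclidean norms on the doubled input and
output spaces. By the Marcinkiewicz--Zygmund theorem, an operator on scalar
$L^p$ keeps its norm on Hilbert-space valued $L^p$ \cite[Section~2.1]{HNVW}. So
the right-hand side of \eqref{scaled} does not change. Write the doubled state
as a $2\times2$ matrix $Z$, and feed back the output row $c_j^*Z$ through right
multiplication by $rc_jb_j^*$. This perturbation has norm $r$, and it gives
\[
\dot Z=-Z+r(c_j^*Zc_j)\,b_jb_j^*
\]
on the $j$th interval. The period map is
$\mathrm{id}+\eps(rE-6\,\mathrm{id})+O(\eps^2)$, where
$E(Z)=\sum_j(c_j^*Zc_j)b_jb_j^*$ satisfies $E(I)=3I$. For $r=2.1$ it has an
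eigenvalue $1+0.3\eps+o(\eps)$. Thus, for small $\eps$, the right-hand side of
\eqref{scaled} is at most $2.1$, while the original system has $\rstab\ge2.4$.
\hfill$\diamondsuit$
\end{example}

\section{Internal and External Stability}

In this section the system is autonomous and is not assumed to be stable. It is
\emph{stabilizable} if $A+BF$ generates a stable semigroup $T_F$ for some
$F\in\mathcal L(X,U)$, and \emph{detectable} if $A+KC$ generates a stable
semigroup $T_K$ for some $K\in\mathcal L(Y,X)$.

In Banach spaces these two properties, together with boundedness of $H$ on
$\bbC_+$, do not imply stability. It is shown in \cite[Theorem~5.4]{CLMR} that
they do if $\overline{\bbC}_+\subset\rho(A)$ and $H(\alpha+i\,\cdot)$ is an $L^p$
Fourier multiplier for every $\alpha\ge0$; see also \cite{LR}. By transference
to the circle \cite[Section~5.7]{HNVW}, the norm of this multiplier is at least
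$\mu_\alpha$, and by Example~\ref{exLp} it can be larger by any factor. The
pointwise gain is all that is needed.

\begin{thm}\label{internal}
For a stabilizable and detectable autonomous system on Banach spaces, the
following are equivalent.
\begin{enumerate}
\item[(i)] $\{e^{tA}\}_{t\ge0}$ is stable;
\item[(ii)] $\overline{\bbC}_+\subset\rho(A)$, and $\mu_\alpha<\infty$ for every
$\alpha\ge0$;
\item[(iii)] $\overline{\bbC}_+\subset\rho(A)$, $H$ is bounded on
$\overline{\bbC}_+$, and $\mu_0<\infty$.
\end{enumerate}
\end{thm}

The proof uses one more property of the radius. For an operator-valued kernel
$k$, and for $\ell>0$ and $d\in\bbR$, put
\[
N_k(\ell,d)=\sup\Bigl\{\int_d^{d+\ell}\|(k*f)(t)\|\,dt:\
\supp f\subset[0,\ell],\ \|f\|_\infty\le1\Bigr\}.
\]

\begin{lem}\label{hankel}
If the semigroup is stable and $0<r<\rstab$, then $N_h(\ell,d)\le2\ell/r$
whenever $d\ge2\ell$.
\end{lem}

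\begin{proof}
Let $f\ne0$ and $g$ be measurable and supported in $[0,\ell]$, with values in
the unit balls of $U$ and $Y^*$. It suffices to bound
$J=\int\la g(t),(h*f)(t+d)\ra\,dt$ by $2\ell/r$.

For $\eta_1,\dots,\eta_n\in(-\ell,\ell)$ put $\sigma_0=0$,
$\sigma_j=\sigma_{j-1}+d+\eta_j$, and
\[
\Delta_j(t)=f(t-\sigma_j)\otimes g(t-\sigma_{j-1}-d).
\]
These functions are supported in the disjoint intervals
$[\sigma_j,\sigma_j+\ell]$, which are in increasing order. By causality,
$\Delta_i\bbL\Delta_j=0$ for $i<j$. Hence the coefficient of
$\zeta_1\cdots\zeta_n$ in $(I-r\sum_j\zeta_j\Delta_j\bbL)^{-1}f$ is
$r^n\Delta_n\bbL\cdots\Delta_1\bbL f$. By Lemma~\ref{uniform} and Cauchy's
estimate on the unit polydisc,
\[
\|\Delta_n\bbL\cdots\Delta_1\bbL f\|_1\le cr^{-n},
\]
with $c$ independent of $n$ and of the $\eta_j$. After translation by
$-\sigma_n$, the function on the left is $R_{\eta_n}\cdots R_{\eta_1}f$, where
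\[
(R_\eta\phi)(t)=\la g(t+\eta),(h*\phi)(t+\eta+d)\ra\,f(t).
\]
The mean of $R_\eta f$ over $\eta\in(-\ell,\ell)$ is $(J/2\ell)f$. Averaging
successively over $\eta_1,\dots,\eta_n$ gives
$|J/2\ell|^n\|f\|_1\le cr^{-n}$ for all $n$. Thus $|J|\le2\ell/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{internal}]
If (i) holds, then $\int\|h\|$ bounds $H$ on $\overline{\bbC}_+$ and bounds every
$\mu_\alpha$, $\alpha\ge0$. So (ii) and (iii) hold. Conversely, assume (ii) or
(iii), and suppose that $\omega_0=\omega_0(A)\ge0$. Put $\beta=\omega_0$ in
case (ii), and $\beta=0$ in case (iii). Then $\mu_\beta<\infty$.

Substituting $T=T_K-T_KKC*T$ into the last term of $T=T_F-T*BFT_F$, we get
\begin{equation}\label{decomp}
T=E+P*h*Q,\qquad E=T_F-T_K*BFT_F,\quad P=T_KK,\quad Q=FT_F .
\end{equation}
The kernels $E$, $P$ and $Q$ decay exponentially. The corresponding resolvent
identity expresses $(\lambda-A)^{-1}$, for $\lambda\in\overline{\bbC}_+$, through
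$H(\lambda)$ and the Laplace transforms of these three kernels. So the resolvent
is bounded on any subset of $\overline{\bbC}_+$ on which $H$ is bounded. It
follows that the resolvent is bounded on $\operatorname{Re}\lambda\ge\beta$. This
is immediate in case (iii). In case (ii), the resolvent is bounded on
$\omega_0+i\bbR$ by \eqref{oneterm}, hence on a strip around this line, and the
Hille--Yosida estimate covers the rest. By the Neumann series it is bounded on a
slightly larger half-plane as well.

For any test pair, the function $z\mapsto S_z$ of \eqref{Sz} is therefore bounded
and analytic on that half-plane. The spectral radius of an analytic operator
function is subharmonic, by Vesentini's theorem \cite{Ves}.
Proposition~\ref{sprmu} gives $\spr(S_z)\le\mu_\beta$ on $\beta+i\bbR$, and the
Phragm\'en--Lindel\"of principle extends this to $\operatorname{Re}z\ge\beta$.
Now apply \eqref{three} to the stable systems $(A-\alpha,B,C)$,
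$\alpha>\omega_0$. Their stability radii are all at least $1/\mu_\beta$.

Replace $A$ by $A-\omega_0$. The growth bound becomes zero, and \eqref{decomp}
still holds with exponentially decaying $E$, $P$ and $Q$. Fix
$0<r<1/\mu_\beta$. Applying Lemma~\ref{hankel} to the kernels
$e^{-\alpha t}h(t)$ and letting $\alpha\downarrow0$, we get
$N_h(\ell,d)\le2\ell/r$ for $d\ge2\ell$. For fixed $\ell$, the function
$N_h(\ell,\cdot)$ is also bounded on $(-\infty,2\ell]$. By \eqref{decomp},
\[
N_T(\ell,d)\le N_E(\ell,d)+\int_0^\infty\!\!\int_0^\infty
\|P(s)\|\,\|Q(s')\|\,N_h(\ell,d-s-s')\,ds\,ds' .
\]
Consequently $\limsup_{d\to\infty}N_T(\ell,d)\le c\ell$, with $c$ independent of
$\ell$.

Let $M_\ell=\sup_{0\le t\le\ell}\|T(t)\|$ and $\|x\|\le1$. For
$f=1_{[0,\ell]}T(\cdot)x$ we have $\|f\|_\infty\le M_\ell$, and
$(T*f)(t)=\ell\,T(t)x$ for $t\ge\ell$. Thus, for $d\ge\ell$,
\[
\ell^2\|T(d+\ell)x\|\le M_\ell\int_d^{d+\ell}\ell\,\|T(t)x\|\,dt\le
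M_\ell^2N_T(\ell,d).
\]
It follows that $\limsup_{t\to\infty}\|T(t)\|\le cM_\ell^2/\ell$. Taking
$\ell=1$ shows that the semigroup is bounded. Letting $\ell\to\infty$ then shows
that $\|T(t)\|\to0$. This contradicts the fact that the growth bound is zero.
\end{proof}

Let $s_0(A)$ be the abscissa of uniform boundedness of the resolvent. With
$B=C=I$, the equivalence of (i) and (iii) gives the following form of Gearhart's
theorem, valid on every Banach space:
\[
\omega_0(A)=\inf\{\alpha>s_0(A):\mu_\alpha<\infty\}.
\]
On a Hilbert space, \eqref{oneterm} and Parseval's formula give
$\mu_\alpha=\sup_{s}\|(\alpha+is-A)^{-1}\|$, and this reduces to the classical
equality $\omega_0(A)=s_0(A)$.

\end{document}
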